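\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\newtheorem{quest}[thm]{Question}
\newtheorem{res}[thm]{Result}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\Delta}
\newcommand{\dist}{\operatorname{dist}}
\newenvironment{pf}[1][Proof]{\par\noindent{\it #1.}\ }{\hfill$\Box$\par\medskip}

\begin{document}

\title{Weights, Domination, and Optimal $k$-Pebbling of Grids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $k$-pebbling step removes $k$ pebbles from a vertex and puts one on a
neighbor. Petr, Portier and Stolarczyk asked how many pebbles are needed to
make every vertex of the $m\times n$ grid reachable when $k=3$ or $k=4$.
We show that the answer is $kmn/5+O(m+n)$. More generally, the optimal
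density of pebbles on the $d$-dimensional grid is $\min\{1,k/(2d+1)\}$
whenever $k\ge 2d-1$. The proof combines an exponential weight function with
a discharging argument on a smallest counterexample. We also disprove a
conjecture of the same authors on the weight of a vertex in a solvable
configuration, and show that their bound of $4/3$ for this weight is sharp.
\end{abstract}

\section{Introduction}

\subsection{Pebbling}

A {\it configuration} $C$ on a graph assigns $C(v)\ge0$ pebbles to each
vertex $v$. We write $C(A)$ for the number of pebbles on a set $A$ and $|C|$
for the total number. For an integer $k\ge2$, a {\it $k$-pebbling step}
removes $k$ pebbles from a vertex and adds one pebble to a neighbor. A vertex
is {\it reachable} if some sequence of steps, possibly empty, leaves a pebble
on it, and $C$ is {\it solvable} if every vertex is reachable. The
{\it optimal $k$-pebbling number} $\pi^*_k(G)$ is the least size of a solvable
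configuration on $G$. The subscript always denotes the cost of a step.

Pebbling first appeared in the work of Chung \cite{Chu}, and the optimal
pebbling number $\pi^*_2$ was introduced by Pachter, Snevily and Voxman
\cite{PSV}. For paths one has $\pi^*_2(P_n)=\lceil 2n/3\rceil$ (see
\cite{BCCMW,PSV}). Grids have proved much harder. After work of Xue and Yerger
\cite{XY} and of Gy\H{o}ri, Katona and Papp \cite{GKP2}, the following bounds
were obtained.

\begin{res}\label{two}
The $m\times n$ grid satisfies
$$\frac{5092}{28593}\,mn-O(m+n)\ \le\ \pi^*_2(P_m\Box P_n)\ \le\
\frac27\,mn+O(m+n).$$
\end{res}

The upper bound is from \cite{GKP1}, where it is conjectured to be tight.
The lower bound is due to Petr, Portier and Stolarczyk \cite{PPS}, who also
treated large costs.

\begin{res}\label{five}
If $k\ge5$ then $\pi^*_k(P_m\Box P_n)=mn$.
\end{res}

The usual tool for lower bounds is the {\it weight} of a vertex $v$,
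$$\sum_x C(x)\,k^{-\dist(x,v)},$$
which no step can increase. It was applied to optimal pebbling by Moews
\cite{Moe}, and to grids in \cite{GKP2,PPS,XY}. Every vertex has weight at
least $1$ in a solvable configuration, and one improves on the resulting bound
by showing that weights must in fact be larger. The following is one such
statement from \cite{PPS}.

\begin{res}\label{hem}
Let $k=2$, and add two pebbles to each boundary vertex in a solvable
configuration on $P_m\Box P_n$. Then every vertex has weight at least $4/3$.
\end{res}

\subsection{Results}

Results \ref{two} and \ref{five} say nothing about two of the possible costs.
The authors of \cite{PPS} proposed the study of higher-dimensional grids and
asked about these two costs.

\begin{quest}\label{question}
What is $\pi^*_k(P_m\Box P_n)$ for $k\in\{3,4\}$?
\end{quest}

A pile of $k$ pebbles on $\Z^d$ reaches $2d+1$ vertices, and a lone pebble
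reaches one. Our main theorem says that, for $k\ge 2d-1$, no cooperation
between piles beats the better of these two rates.

\begin{thm}\label{main}
Let $d\ge2$ and $k\ge 2d-1$. Under $k$-pebbling steps, a finite configuration
$C$ on $\Z^d$ reaches at most
$$\max\Big\{1,\frac{2d+1}{k}\Big\}\,|C|$$
vertices.
\end{thm}

The proof is in Section \ref{MainProof}. Nearly all of the work concerns
$k=2d-1$, where the degree alone does not imply the result. For instance, with
$k=3$, nine pebbles on one vertex of the $4$-regular tree reach $17$ vertices,
while the theorem allows only $15$ in $\Z^2$.

\begin{cor}\label{grids}
Let $d\ge2$, $k\ge2d-1$, $\delta=\min\{1,k/(2d+1)\}$ and $N=n_1\cdots n_d$.
Then
$$\delta N\ \le\ \pi^*_k(P_{n_1}\Box\cdots\Box P_{n_d})\ \le\
\delta N+\frac{2}{2d+1}\sum_{i=1}^d\frac{N}{n_i}.$$
If every $n_i$ is divisible by $2d+1$, then the product of cycles of lengths
$n_1,\dots,n_d$ has optimal $k$-pebbling number exactly $\delta N$.
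\end{cor}

\begin{pf}
The lower bound for the grid follows by viewing it as a subgraph of $\Z^d$.
For the torus, extend a solvable configuration $C$ periodically to $\Z^d$.
The history of a pebble delivered to a target is a tree of depth at most $|C|$
whose leaves are distinct original pebbles. This tree lifts to $\Z^d$, with its
root at any chosen lift of the target. So the $(|C|/N+o(1))L^d$ pebbles in a
cube of side $L\to\infty$ reach at least $(1-o(1))L^d$ vertices, and
Theorem \ref{main} gives $|C|\ge\delta N$.

For the upper bounds we may assume $k\le 2d$. We use the perfect codes of
Golomb and Welch \cite{GW}. Color $x$ by $\sum_i i\,x_i$ modulo $2d+1$, so that
each closed neighborhood in $\Z^d$ contains each color once. Put $k$ pebbles on
every vertex of one color, and one pebble on every vertex that these piles do
not dominate. On the torus no vertex is of the second kind. In the grid, a
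vertex of degree $2d-j$ is of the second kind for exactly $j$ colors, and these
numbers $j$ sum to $2\sum_i N/n_i$. Now average over the colors.
\end{pf}

The case $d=2$ answers Question \ref{question} up to a boundary term. It leaves
$k=2$ as the only cost for which the optimal density in the plane is unknown.

\begin{cor}\label{answer}
For $k\in\{3,4\}$ and all $m$ and $n$,
$$\frac{kmn}{5}\ \le\ \pi^*_k(P_m\Box P_n)\ \le\ \frac{kmn+2m+2n}{5}.$$
\end{cor}

We turn next to the ordinary cost $k=2$. As a way to improve
Result \ref{two}, the following strengthening of Result \ref{hem} was proposed
in \cite{PPS}.

\begin{conj}\label{threehalves}
Let $k=2$. In a solvable configuration on $P_m\Box P_n$, every vertex off the
boundary has weight at least $3/2$.
\end{conj}

In Section \ref{WeightProof} we show that it fails on all large grids with one
even and one odd side.

\begin{thm}\label{counter}
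Let $k=2$, $r\ge7$ and $s\ge2$. There is a solvable configuration on
$P_{2s}\Box P_{2r+1}$ in which some vertex off the boundary has weight less than
$4/3+12\cdot2^{-r}<3/2$. Moreover, the constant $4/3$ in Result \ref{hem}
cannot be increased.
\end{thm}

\section{Proofs}

\subsection{Proof of Theorem \ref{main}}\label{MainProof}

Fix $C$ and put $\D=2d$. A {\it direction} is one of the $\D$ unit vectors of
$\Z^d$. Let $t(j)$ be the largest number of perpendicular pairs among $j$
directions. Then
\begin{equation}\label{pairs}
t(j)\le\binom j2,\qquad t(\D-1)=\frac{(\D-2)^2}{2},\qquad
t(\D)=\frac{\D(\D-2)}{2}.
\end{equation}

Let $A\subset\Z^d$ be finite and let $v\in A$. Write $a(v)$ for the number of
neighbors of $v$ in $A$, and put $b(v)=\D-a(v)$. A {\it corner} at $v$ is an
unordered pair of perpendicular directions $e,e'$ such that $v+e$ and $v+e'$
both lie in $A$. The corner is {\it full} if $v+e+e'\in A$ and {\it open}
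otherwise. Let $f(v)$ and $c(v)$ be the numbers of full and open corners at
$v$. Thus $f(v)$ counts the unit squares of $A$ that contain $v$. We omit the
argument $v$ when it is clear.

We measure weights inside $A$. Let $\dist_A$ denote distance in the subgraph
induced by $A$, and put
$$W(v)=\sum_{x\in A}C(x)\,k^{-\dist_A(x,v)},$$
where $k^{-\infty}=0$. A step between two vertices of $A$ does not increase
$W(v)$. Finally, define
$$w(v)=1-\frac{a(v)}{k+1}+\frac{\lambda f(v)}{(k+1)^2},
\qquad\text{where}\quad
\lambda=\begin{cases}1&\text{if }d=2,\\[1mm]
\dfrac{2(\D-1)}{\D(\D-2)}&\text{if }d\ge3.\end{cases}$$
Since $k\ge\D-1$, we have $w(v)\ge0$. When $A$ is a rectangle in $\Z^2$, the
function $w$ is the weighting that appears in Leinster's theory of magnitude
\cite{Lei}, and the following lemma holds with equality.

\begin{lem}\label{weights}
For every finite $A$ we have $\sum_{v\in A}w(v)W(v)\le C(A)$.
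\end{lem}

\begin{pf}
Fix $x\in A$ and put $K(v)=k^{-\dist_A(x,v)}$. It suffices to prove that
$\sum_v w(v)K(v)\le1$, and we may assume that $A$ is connected. As $A$ is
bipartite, the distances from $x$ of two adjacent vertices differ by exactly
one.

Assign each edge and each unit square of $A$ to one of its vertices farthest
from $x$. The values of $K$ on an edge assigned to $v$ sum to $(k+1)K(v)$.
Those on a square assigned to $v$ sum to at most $(1+2k+k^2)K(v)$. So if $j(v)$
edges and $q(v)$ squares are assigned to $v$, then
\begin{equation}\label{cells}
\sum_v w(v)K(v)\ \le\ \sum_v\big(1-j(v)+\lambda q(v)\big)K(v).
\end{equation}

Suppose $d\ge3$. The term of $x$ on the right is $1$. For $v\ne x$ we have
$j(v)\ge1$. Also $q(v)\le t(j(v))$, because a square assigned to $v$ contains
two perpendicular edges assigned to $v$. By (\ref{pairs}),
$\lambda t(j)\le j-1$ for $1\le j\le\D$. Hence no term with $v\ne x$ is
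positive.

Suppose $d=2$. Let $\chi_i$ be the number of vertices, minus the number of
edges, plus the number of unit squares, in the subgraph induced by
$\{v:\dist_A(x,v)\le i\}$. This is a connected plane graph whose unit squares
are bounded faces, so $\chi_i\le1$ by Euler's formula. By partial summation,
the right side of (\ref{cells}) equals
$\sum_{i\ge0}(k^{-i}-k^{-i-1})\chi_i$, which is at most $1$.
\end{pf}

Call $A$ {\it supported} if each $v\in A$ can be given at least $k$ pebbles by
some sequence of steps within $A$. In that case $W(v)\ge k$ on $A$. We call
$v\in A$
$$\text{\it low}\ \text{ if }\ W(v)<k+1-\frac1k,\qquad
\text{\it heavy}\ \text{ if }\ W(v)\ge 2k+1-\frac2k.$$
The next lemma shows that a low vertex is never needed by the other vertices,
and that the neighbors which supply it are not low. For $k=2$, the observation
in part (b) appears in \cite{PPS}.

\begin{lem}\label{low}
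Let $A$ be supported and let $v\in A$ be low.
\begin{enumerate}
\item[(a)] The set $A-v$ is supported.
\item[(b)] If $C(v)<k$, then there are integers $m_u\ge0$, one for each
neighbor $u$ of $v$ in $A$, that sum to $k-C(v)$ and have the following
property: if $m_u\ge1$ then $u$ is not low, and if $m_u\ge2$ then $u$ is heavy.
\end{enumerate}
\end{lem}

\begin{pf}
(a) Let $u\in A-v$, and take a shortest sequence of steps within $A$ that
leaves at least $k$ pebbles on $u$. Suppose it contains a step out of $v$.
Delete the last such step, say from $v$ to $z$. From that moment on $v$ keeps
at least $k$ pebbles, $z$ has one pebble fewer than before, and all other
vertices are unaffected. The shortened sequence must fail. This can only happen
because $z$ holds exactly $k-1$ pebbles, either when a step out of $z$ is due
or, if $z=u$, at the end. At that time there are at least $k$ pebbles on $v$
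and $k-1$ on $z$, so $W(v)\ge k+(k-1)/k$, a contradiction. Hence the sequence
has no step out of $v$. Being shortest, it has no step into $v$ either.

(b) Take a shortest sequence within $A$ that puts $k$ pebbles on $v$, and let
$m_u$ count its steps from $u$ to $v$. It has no step out of $v$, so
$\sum_u m_u=k-C(v)$. Deleting the steps from one neighbor $u$ to $v$ leaves a
legal sequence, which ends with at least $km_u$ pebbles on $u$ and $k-m_u$ on
$v$. Therefore $W(u)\ge km_u+1-m_u/k$.
\end{pf}

From here until the proof of the theorem we assume that $k=\D-1$, and we put
$p=(\D+1)/k$. We bound a quantity slightly larger than the size of the closed
neighborhood $N[A]$. For $y\in\Z^d$, let $j$ be the number of neighbors of $y$
in $A$, and define $\varphi_A(y)$ as follows.
\begin{itemize}
\item If $j=0$, then $\varphi_A(y)=0$.
\item If $d=2$ and $j\ge1$, then $\varphi_A(y)=4/3$ when $j=2$ and the two
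neighbors are on opposite sides of $y$, and $\varphi_A(y)=1$ otherwise.
\item If $d\ge3$, then $\varphi_A(y)=\max\{1,2j/k\}$ for $1\le j\le k$, and
$\varphi_A(y)=1$ for $j=\D$.
\end{itemize}
Put
$$\Phi(A)=|A|+\sum_{y\notin A}\varphi_A(y),$$
so that $|N[A]|\le\Phi(A)$. We will show that $\Phi(A)\le p\,C(A)$ for every
supported $A$. Call $A$ {\it critical} if it is a smallest supported set that
violates this inequality.

Let $\gamma=3/4$ if $d=2$, and $\gamma=2(\D-3)/(\D-2)^2$ if $d\ge3$. The
{\it charge} of $v\in A$ is
$$\sigma(v)=p\,w(v)W(v)-1-b(v)+\gamma\,c(v).$$

\begin{lem}\label{critical}
If $A$ is critical, then $\sum_{v\in A}\sigma(v)<0$, and every low vertex $v$
satisfies
\begin{equation}\label{reduce}
p\,C(v)<1+b(v)-\varphi_A(v).
\end{equation}
In particular, $C(v)<k$ for every low vertex $v$.
\end{lem}

\begin{pf}
Let $y\notin A$ have $j$ neighbors in $A$, and suppose that their directions
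from $y$ form $t$ perpendicular pairs. We claim that
\begin{equation}\label{credit}
\varphi_A(y)\le j-\gamma t.
\end{equation}
This is clear for $j\le1$. For $d=2$ the other possibilities for $(j,t)$ are
$(2,0)$, $(2,1)$, $(3,2)$ and $(4,4)$, and (\ref{credit}) holds for each.

For $d\ge3$ we use (\ref{pairs}). If $j=\D$, then
$\gamma t=\D(\D-3)/(\D-2)\le\D-1$. If $j=\D-1$, then $\gamma t=\D-3$ and
$\varphi_A(y)=2$. If $2\le j\le\D-2$, then $t\le j(j-1)/2$ gives both
$\gamma t\le j-1$ and
$$\gamma t\ \le\ j\,\frac{(\D-3)^2}{(\D-2)^2}\ \le\ j\,\frac{\D-3}{\D-1}
\ =\ j-\frac{2j}{k}.$$
This proves (\ref{credit}).

An open corner $\{e,e'\}$ at $v$ gives a perpendicular pair at
$y=v+e+e'\notin A$, and distinct corners give distinct pairs. Summing
(\ref{credit}) over $y\notin A$ therefore yields
$\Phi(A)\le\sum_{v\in A}(1+b-\gamma c)$. With Lemma \ref{weights} we get
$\sum_v\sigma(v)\le p\,C(A)-\Phi(A)<0$.

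Now let $v$ be low. The function $\varphi$ equals $1$ at a vertex with one
neighbor in the set, and it lies between $1$ and $2$ at a vertex with more. So
deleting $v$ lowers $\varphi$ by at most $1$ at each of the $b(v)$ neighbors of
$v$ outside $A$. Since $\varphi_{A-v}(v)=\varphi_A(v)$, it follows that
$$\Phi(A)-\Phi(A-v)\le 1+b(v)-\varphi_A(v).$$
By Lemma \ref{low}(a) and the minimality of $A$, we have
$\Phi(A-v)\le p\,C(A-v)$. This gives (\ref{reduce}). The right side of
(\ref{reduce}) is at most $\D+1=pk$, so $C(v)<k$.
\end{pf}

It remains to move charge within a critical set so that no vertex is left
negative. We begin with the plane.

\begin{lem}\label{plane}
If $d=2$ and $k=3$, then there is no critical set.
\end{lem}

\begin{pf}
Suppose $A$ is critical. Here
$$\sigma=\frac53\Big(\frac b4+\frac f{16}\Big)W-1-b+\frac34\,c,$$
which is nondecreasing in $W$. Every vertex has $W\ge3$, a vertex that is not
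low has $W\ge11/3$, and a heavy vertex has $W\ge6$. A vertex with $a=0$ has
$\sigma\ge0$ and plays no further part. The table lists $\sigma$ for all other
types of vertex.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|ccc}
$(a,f,c)$ & $W=3$ & $W=11/3$ & $W=6$\\ \hline
$(1,0,0)$ & $-1/4$ & $7/12$ & $7/2$\\
$(2,0,0)$ & $-1/2$ & $1/18$ & $2$\\
$(2,0,1)$ & $1/4$ & $29/36$ & $11/4$\\
$(2,1,0)$ & $-3/16$ & $7/16$ & $21/8$\\
$(3,0,2)$ & $3/4$ & $37/36$ & $2$\\
$(3,1,1)$ & $5/16$ & $95/144$ & $15/8$\\
$(3,2,0)$ & $-1/8$ & $7/24$ & $7/4$\\
$(4,f,4-f)$ & $2-7f/16$ & $2-53f/144$ & $2-f/8$
\end{tabular}
\end{center}

A vertex $v$ of negative charge is therefore low and of one of four types. We
apply (\ref{reduce}) and Lemma \ref{low}(b) to each.
\begin{itemize}
\item Type $(1,0,0)$. Here $\frac53C(v)<3$, so $C(v)\le1$ and the neighbor of
$v$ in $A$ is heavy.
\item Type $(2,0,0)$. Here $\frac53C(v)<\frac53$, so $C(v)=0$ and $v$ has a
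heavy neighbor.
\item Type $(2,1,0)$. Here $\frac53C(v)<2$, so $C(v)\le1$. Either $v$ has a
heavy neighbor, or neither of its neighbors in $A$ is low.
\item Type $(3,2,0)$. Here $\frac53C(v)<1$, so $C(v)=0$. Either $v$ has a heavy
neighbor, or none of its three neighbors in $A$ is low.
\end{itemize}

Each vertex of negative charge now takes its deficit from one heavy neighbor
if it has one, and otherwise in equal parts from all its neighbors in $A$.
No low vertex gives any charge. Note that an edge of $A$ at $v$ lies in a unit
square of $A$ if $v$ is of the third or fourth type, and does not if $v$ is of
the first or second type.

Consider a vertex that is neither low nor heavy. It gives charge only along
edges that lie in unit squares, and at most $3/32$ along each. If $f=0$ it
gives nothing. Otherwise it gives at most $3/16$, $9/32$ or $3/8$, according as
$a$ is $2$, $3$ or $4$. Its charge in these cases is at least $7/16$, $7/24$ or
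$19/36$, which is enough.

A heavy vertex gives at most $1/2$ along any edge, and at most $3/16$ along an
edge that lies in a unit square. If $a\le3$, it gives at most $3/2$ and has at
least $7/4$. If $a=4$ and $f=0$, it gives at most $2$ and has $2$. If $a=4$ and
$f\ge1$, then at least two of its edges lie in a square, so it gives at most
$11/8$ and has at least $3/2$.

All final charges are nonnegative, which contradicts Lemma \ref{critical}.
\end{pf}

In higher dimensions we avoid a list of types by dividing the charge of a
vertex among its perpendicular pairs of directions.

\begin{lem}\label{space}
If $d\ge3$ and $k=2d-1$, then there is no critical set.
\end{lem}

\begin{pf}
Suppose $A$ is critical, and recall that $\D\ge6$. Call a perpendicular pair
$\{e,e'\}$ {\it mixed} at $v$ if exactly one of $v+e$ and $v+e'$ lies in $A$.
Let $g(v)$ be the number of mixed pairs, and let $h(v)$ be the number of
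perpendicular pairs for which neither vertex lies in $A$. Then
$$2(f+c+g+h)=\D(\D-2)\qquad\text{and}\qquad g+2h=(\D-2)b.$$
Put $\rho=W/k\ge1$ and $S=\D(\D-2)\sigma$. Since
$$p\,wW=\rho\,\Big(1+\frac1\D\Big)b+\frac{2\rho\,(1-\D^{-2})}{\D(\D-2)}\,f,$$
the two identities give
\begin{equation}\label{split}
S=2\alpha f+2\beta c+\mu g+2(\rho-1)(\D+1)h\ \ge\ 2\alpha f+2\beta c+\mu g,
\end{equation}
where
$$\alpha=\rho\,(1-\D^{-2})-1,\qquad \mu=(\rho-1)(\D+1)-1,$$
and
$$\beta=\frac{\gamma\D(\D-2)}2-1=\D-3+\eta,\qquad \eta=\frac{\D-4}{\D-2}.$$

If $v$ is not low, then $\rho-1\ge(k-1)/k^2$. This is at least $1/(\D+1)$, so
$\mu\ge0$. It is also at least $1/(\D^2-1)$, so $\alpha\ge0$. Hence
$S(v)\ge0$.

Let $v$ be low. The right side of (\ref{reduce}) is zero when $a=\D$ or
$a=\D-1$, so $b\ge2$. Consequently $\varphi_A(v)\ge 2a/k=(p-1)a$, and
(\ref{reduce}) gives $p\,C(v)<\D+1-pa$, that is, $k-C(v)>a$. By
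Lemma \ref{low}(b), $v$ has a heavy neighbor. Moreover,
$2f\le a(a-1)\le\D(\D-3)$, so $2f/\D^2\le1-3/\D\le\eta$. Using $\rho\ge1$ in
(\ref{split}), we obtain
\begin{equation}\label{deficit}
S(v)\ \ge\ -g(v)-\eta.
\end{equation}

Let $u$ be heavy. At $u$ we have $\rho-2\ge(k-2)/k^2\ge2/(\D^2-1)$, so
$\alpha\ge1$ and $\mu\ge\D\ge\beta\ge1$. For each neighbor $v=u+e$ in $A$,
define the {\it share} of $v$ as a sum over the $\D-2$ directions $e'$
perpendicular to $e$. The direction $e'$ contributes the value at $u$ of
$\alpha$, $\beta$ or $\mu$, according as $\{e,e'\}$ is full, open or mixed at
$u$. All shares are positive, and by (\ref{split}) they add up to at most
$S(u)$.

It now suffices to show that the share of a low neighbor $v=u+e$ is at least
$g(v)+\eta$. Let $\ell$ be the number of directions $e'$ perpendicular to $e$
for which $v+e'\notin A$. Since $v-e=u\in A$ and $b(v)\ge2$, we have
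$\ell\ge1$. For these $\ell$ directions the pair $\{e,e'\}$ is not full at $u$,
so the share of $v$ is at least
$$(\D-2-\ell)+\ell\beta\ \ge\ \D-2+\ell(\D-4)+\eta.$$
We bound $g(v)$ in two cases. If $v+e\notin A$, then $e$ lies in $\D-2-\ell$
mixed pairs at $v$, and each of the other $\ell$ missing directions lies in at
most $\D-3$. If $v+e\in A$, then $b(v)=\ell$ and
$g(v)\le\ell(\D-\ell)\le\ell(\D-4)+4$. In both cases
$g(v)\le\D-2+\ell(\D-4)$, as required.

Let every low vertex take its share from one heavy neighbor. By
(\ref{deficit}), no vertex is left negative, which contradicts
Lemma \ref{critical}.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
Let $k\ge\D-1$ and $p=\max\{1,(\D+1)/k\}$. Let $A$ be the set of vertices that
can be given at least $k$ pebbles. This set is finite. Every step starts in
$A$, and steps that end outside $A$ can be deleted from any sequence without
making it illegal. Hence $A$ is supported. A reachable vertex outside $N[A]$
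must hold a pebble of $C$, so it is enough to prove that $|N[A]|\le p\,C(A)$.

If $k=\D-1$, then Lemmas \ref{plane} and \ref{space} give
$|N[A]|\le\Phi(A)\le p\,C(A)$.

If $k\ge\D$, then every $v\in A$ satisfies
$$p\,w(v)W(v)\ \ge\ pk\,\frac{k+1-\D+b(v)}{k+1}\ \ge\ 1+b(v).$$
The second inequality is an equality for $k=\D$. For $k>\D$ it reduces to
$k(k-\D)\ge1+b(v)$, which holds because $b(v)\le\D$. Summing over $A$ and using
Lemma \ref{weights}, we get $|N[A]|\le\sum_{v\in A}(1+b(v))\le p\,C(A)$.
\end{pf}

\subsection{Proof of Theorem \ref{counter}}\label{WeightProof}

Label the vertices $(x,y)$, with $1\le x\le 2s$ and $-r\le y\le r$. Let
$q=\lceil 2^r/9\rceil$, and put $2^{s+1}q$ pebbles on each of the four corners
of the grid.

\begin{lem}\label{solvable}
This configuration is solvable for $k=2$.
\end{lem}

\begin{pf}
Move the two upper piles along the top row to the vertex $(x,r)$. If
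$x\in\{s,s+1\}$, then $4q+2q=6q$ pebbles arrive. If $x\in\{s-1,s+2\}$, then
$8q+q=9q$ arrive. In every other column at least $16q$ arrive. The same holds
for the two lower piles and the bottom row.

Since $6q\ge2^{r-1}$, moving these pebbles along their column reaches every
vertex with $y\ne0$. Since $9q\ge2^r$, a vertex $(x,0)$ with
$x\notin\{s,s+1\}$ can receive one pebble from above and, at the same time, one
from below. In particular, each of $(s-1,0)$ and $(s+2,0)$ can be given two
pebbles. So the remaining vertices $(s,0)$ and $(s+1,0)$ are reachable too.
\end{pf}

\begin{pf}[Proof of Theorem \ref{counter}]
The vertex $(s,0)$ is off the boundary. It is at distance $r+s-1$ from two
corners and $r+s$ from the other two. Its weight in the configuration of
Lemma \ref{solvable} is therefore
$$\frac{2(4q+2q)}{2^r}\ <\ \frac43+\frac{12}{2^r}.$$
If $s=r$, then adding two pebbles to every boundary vertex raises this weight
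by $O(r2^{-r})$. Letting $r\to\infty$ shows that Result \ref{hem} is sharp.
\end{pf}

\section{Remarks}

Some lower bound on $k$ is needed in Theorem \ref{main}. A pile of $k^2$
pebbles on $\Z^d$ reaches $2d^2+2d+1$ vertices, and this exceeds $(2d+1)k$
exactly when $k\le d$. We know of no other obstruction.

\begin{conj}\label{range}
The conclusion of Theorem \ref{main} holds whenever $k\ge d+1$.
\end{conj}

Theorem \ref{main} proves this for $d=2$, and the first open case is $d=3$,
$k=4$. Our argument stops at $k=2d-1$ because, for smaller $k$, the
coefficient $w(v)$ can be negative, and a lower bound on $W(v)$ is then of no
use.

For the same reason the argument does not apply to ordinary pebbling in the
plane, and we do not settle the conjecture of \cite{GKP1} that the density
there is $2/7$. That conjecture cannot follow from a bound on all finite
configurations like the one in Theorem \ref{main}. Indeed, piles of four
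pebbles on $(4\Z)^2$ reach $15$ of every $16$ vertices, which is $15/4>7/2$
vertices per pebble.

\begin{prob}
For $k=2$, does every finite configuration $C$ on $\Z^2$ reach at most
$15|C|/4$ vertices?
\end{prob}

\end{document}
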